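\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}
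\title[Derangements of prime power order]{Imprimitive groups whose derangements have order a power of a fixed prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite transitive permutation group in which the order of every derangement is a power of a fixed prime $r$. Burness and Tong-Viet classified the primitive groups with this property. In this paper we drop the assumption of primitivity. We determine exactly which primitive groups are induced on the maximal block systems of imprimitive examples: apart from affine groups, only $\LL_3(2)$, $\LL_3(3)$ and $\LL_3(5)$ occur. In particular, such a system has $r^k$ blocks, and every quasiprimitive example is primitive. We also show that if $r$ is odd, then every intransitive normal subgroup of $G$ is solvable. Finally, we characterize the transitive groups in which every derangement has order exactly $r$, which extends a theorem of Isaacs, Keller, Lewis and Moret\'o from $r=2$ to all primes.
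\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite transitive permutation group of degree at least $2$, with point stabilizer $H$. An element of $G$ that fixes no point is called a \emph{derangement}. Jordan observed that derangements always exist, and Fein, Kantor and Schacher \cite{FKS} used the classification of finite simple groups to find one of prime power order. We refer to \cite{Harper} for a recent survey. Our subject is the following extremal condition, where $r$ is a fixed prime:
\begin{equation}\label{e:star}
\mbox{\emph{The order of every derangement in $G$ is a power of $r$.}} \tag{$\star$}
\end{equation}

The first result in this direction is due to Isaacs, Keller, Lewis and Moret\'o \cite{IKLM}. They showed that if all derangements are involutions, then $G$ is an elementary abelian $2$-group or a Frobenius group with such a kernel. Motivated by the corresponding problem for odd primes and prime powers, Burness and Tong-Viet \cite{BTV} classified the \emph{primitive} groups satisfying \eqref{e:star}. These are the affine groups of $r$-power degree whose two-point stabilizers are $r$-groups, and the almost simple groups in Table \ref{tab:main}. There is related work of Bubboloni, Spiga and Weigel \cite{BSW} on normal $2$-coverings of simple groups, and of Lewis \cite{Lewis} on groups in which all elements outside a normal subgroup have prime power order. We are not aware of an earlier treatment of \eqref{e:star} for imprimitive groups.

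\begin{table}[h]
\renewcommand{\arraystretch}{1.15}
$$\begin{array}{llll} \hline
G & H \cap {\rm soc}(G) & \mbox{Conditions} & \mbox{All of order $r$?} \\ \hline
\LL_3(q) & \PP_1,\ \PP_2 & q^2+q+1=(3,q-1)r & \mbox{yes} \\
 & & q^2+q+1=3r^2 & \mbox{no} \\
\LL_2(q) & \PP_1 & q=2r^e-1 \geqs 5 & \mbox{if and only if $e=1$} \\
 & \PP_1,\ \DD_{2(q-1)} & r=q+1 \geqs 5 \mbox{ Fermat prime} & \mbox{yes} \\
 & \DD_{2(q+1)} & r=q-1 \mbox{ Mersenne prime} & \mbox{yes} \\
\PGaL_2(q) & \DD_{2(q+1)} & r=q-1 \geqs 7 \mbox{ Mersenne prime} & \mbox{yes} \\
\LL_2(8),\ \PGaL_2(8) & \PP_1,\ \DD_{14} & r=3 & \mbox{no} \\
\PGL_2(q) & \PP_1 & r=2,\ q \geqs 7 \mbox{ Mersenne prime} & \mbox{no} \\
\MM_{11} & \LL_2(11) & r=2 & \mbox{no} \\ \hline
\end{array}$$
\caption{The almost simple primitive groups with property \eqref{e:star}, from \cite{BTV}. The last column says whether every derangement has order $r$.}
\label{tab:main}
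\end{table}

By a \emph{block system} we mean a $G$-invariant partition $\Sigma$ with at least two parts. It is \emph{maximal} if the induced group $G^\Sigma$ is primitive. Property \eqref{e:star} passes from $G$ to $G^\Sigma$, so one may ask which primitive examples lie above an imprimitive one. Our main theorem gives the complete answer.

\begin{Theorem}\label{t:main1}
Let $r$ be a prime and let $X$ be a finite primitive permutation group. There is an imprimitive group $G$ with property \eqref{e:star} and a block system $\Sigma$ such that $G^\Sigma = X$ if and only if one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $X$ is affine of $r$-power degree and its two-point stabilizers are $r$-groups;
\item[{\rm (ii)}] $X=\LL_3(q)$ has degree $r=q^2+q+1$, where $q \in \{2,3,5\}$.
\end{itemize}
In particular, a transitive group with property \eqref{e:star} is either one of the primitive groups in Table \ref{tab:main}, or the number of blocks in each of its maximal block systems is a power of $r$.
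\end{Theorem}

So outside three cases, an almost simple action on blocks forces the blocks to be singletons. Recall that a group is \emph{quasiprimitive} if its nontrivial normal subgroups are transitive.

\begin{Corollary}\label{c:quasi}
Let $G$ be a finite transitive group with property \eqref{e:star}. If $G$ is quasiprimitive, or if $r$ is odd and $G$ has trivial solvable radical, then $G$ is primitive.
\end{Corollary}

Next we describe the kernel of the action on blocks.

\begin{Theorem}\label{t:main2}
Let $G$ be a finite transitive group with property \eqref{e:star} and let $N$ be an intransitive normal subgroup.
\begin{itemize}
\item[{\rm (i)}] If $r$ is odd, then $N$ is solvable. Moreover, $G$ has at most one nonabelian composition factor, which has the form $\LL_2(q)$ or $\LL_3(q)$.
\item[{\rm (ii)}] If $r=2$, then each nonabelian composition factor of $N$ is $\LL_2(3^{2^a})$ for some $a \geqs 1$.
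\end{itemize}
\end{Theorem}

\begin{Remark}\label{r:sharp}
In Section \ref{s:ex} we show that the number of nonabelian factors in (ii) is unbounded, and that each $a \leqs 4$ occurs. If there are infinitely many Mersenne primes, then every $a$ occurs, and every finite solvable group embeds in a solvable transitive group satisfying \eqref{e:star} with $r=2$. We do not list all the imprimitive groups with property \eqref{e:star}, and these examples suggest that no list like Table \ref{tab:main} should be expected.
\end{Remark}

When the derangements have prime order, we obtain necessary and sufficient conditions for every transitive group. Here $\OO_r(G)$ is the largest normal $r$-subgroup of $G$.

\begin{Theorem}\label{t:main3}
Let $G$ be a finite transitive group with point stabilizer $H$ and let $r$ be a prime. Every derangement in $G$ has order $r$ if and only if one of the following holds:
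\begin{itemize}
\item[{\rm (i)}] $\OO_r(G)$ is transitive, every two-point stabilizer is an $r$-group, and the derangements in a Sylow $r$-subgroup have order $r$.
\item[{\rm (ii)}] $G=A \rtimes (\la x \ra \rtimes D)$, where $A \ne 1$ is nilpotent, $|x|=r$, $\C_A(x)=1$ and $D$ acts faithfully on $\la x \ra$. In addition,
\[
AH=AD, \qquad A=\bigcup_{g \in G}(H \cap A)^g, \qquad H \cap H^a \leqs A \mbox{ for all } a \in A \setminus H.
\]
\item[{\rm (iii)}] $G$ is primitive and is marked in the last column of Table \ref{tab:main} as having this property.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{r:prime}
Let us comment on the first two cases.
\begin{itemize}
\item[{\rm (a)}] For $r \leqs 3$, the last condition in (i) says that the Sylow $r$-subgroups have exponent $r$, by \cite[Proposition 2]{MP}. Whether this holds for all $r$ is a question of Mann and Praeger about transitive $r$-groups, which we do not settle.
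\item[{\rm (b)}] In (ii), $G$ is abstractly a Frobenius or $2$-Frobenius group, and $H \cap A$ is a covering subgroup in the sense of \cite{Praeger}. This case occurs for every odd $r$. Take $D=1$, let $x$ act on a field $A=\F_{2^e}$ as a scalar of order $r$, and let $H$ be a hyperplane of $A$ (with $e$ minimal). Each $x$-orbit on $A \setminus \{0\}$ has odd length and sum zero, so it meets $H$. For $r=3$ this is $\Alt_4$ on six points. Case (ii) is empty for $r=2$, and we recover the theorem of \cite{IKLM}.
\end{itemize}
\end{Remark}

The paper is organised as follows. Section \ref{s:prel} contains preliminary lemmas, and Theorem \ref{t:main2} is proved in Section \ref{s:red}. Theorem \ref{t:main1} and Corollary \ref{c:quasi} are established in Section \ref{s:as}, and Theorem \ref{t:main3} in Section \ref{s:prime}. The examples in Remark \ref{r:sharp} are built in Section \ref{s:ex}. Our proofs depend on the classification of finite simple groups, but they involve no new computer calculations.

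\vspace{2mm}

\noindent \emph{Notation.} Given a block system $\Sigma$, we write $K$ for the kernel of $G$ on $\Sigma$ and use bars for images in $\bar G = G/K=G^\Sigma$. We fix a block $B$, with setwise stabilizer $M \geqs H$. The stabilizer of an $i$-space in a linear group is denoted by $\PP_i$, and $\DD_n$ is dihedral of order $n$. An automorphism is \emph{fixed-point-free} if it fixes only the identity element.

\section{Preliminaries}\label{s:prel}

We start with a precise statement of the classification in the primitive case.

\begin{theorem}[{\cite[Theorems 1--3]{BTV}}]\label{t:btv}
A finite primitive group has property \eqref{e:star} if and only if it is in Table \ref{tab:main}, or it is affine of $r$-power degree and its two-point stabilizers are $r$-groups.
\end{theorem}

In the next two lemmas, $G$ has property \eqref{e:star} and $\Sigma$ is a block system.

\begin{lemma}\label{l:coset}
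Let $x \in G$ be such that $\bar x$ is a derangement on $\Sigma$. Then $Kx$ consists of $r$-elements. If $Y=N_1/N_2$ is a section of $K$ normalized by $x$, then $x$ fixes no conjugacy class of nontrivial $r'$-elements of $Y$.
\end{lemma}

\begin{proof}
Every element of $Kx$ is a derangement. Suppose that $x$ fixes the class of a nontrivial $r'$-element $yN_2$. Changing $x$ within $N_1x$, we may assume that it centralizes $yN_2$. Then $yx$ is not an $r$-element, a contradiction.
\end{proof}

Fix a subgroup $G_1$ that is minimal subject to $G=KG_1$, and set $K_1=K \cap G_1$. Then $K_1 \leqs \Phi(G_1)$, so $K_1$ is nilpotent.

\begin{lemma}\label{l:lift}
The following hold:
\begin{itemize}
\item[{\rm (i)}] If $Y$ is a chief factor of $G_1$ inside $K_1$ of order prime to $r$, then $\bar G$ acts on $Y$ and every derangement in $\bar G$ is fixed-point-free on $Y$.
\item[{\rm (ii)}] Let $\bar R \leqs \bar G$ be an $r$-subgroup containing a derangement. Every element of $\N_{\bar G}(\bar R)$ of prime order $\ell \ne r$ is the image of an element of order $\ell$ in $G_1$.
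\end{itemize}
\end{lemma}

\begin{proof}
The nilpotent normal subgroup $K_1$ centralizes $Y$, so (i) follows from Lemma \ref{l:coset}. For (ii), let $R$ be a Sylow $r$-subgroup of the preimage of $\bar R$ in $G_1$. By the Frattini argument, $\N_{G_1}(R)$ maps onto $\N_{\bar G}(\bar R)$, with kernel $\N_{K_1}(R)$. Now $R$ centralizes $\N_{K_1}(R)/(R \cap K_1)$, so this kernel is an $r$-group by Lemma \ref{l:coset}. The result follows.
\end{proof}

We will use two standard facts about coprime action. A noncyclic elementary abelian group cannot act on a nontrivial group of coprime order with all its nontrivial elements fixed-point-free. The second fact is a consequence of \cite[Theorem 15.16]{Isaacs}.

\begin{lemma}\label{l:frob}
Let a Frobenius group with kernel $Q$ and complement $\la t \ra$ act linearly on a vector space $W$ in characteristic prime to $|Q|$. If $Q$ acts nontrivially, then $\C_W(t) \ne 0$.
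\end{lemma}

The following calculation is needed only to exclude $\LL_3(4)$ from Theorem \ref{t:main1}.

\begin{lemma}\label{l:coh}
Let $S=\LL_3(4)$ and let $Y$ be an irreducible $\F_2S$-module on which an element of order $7$ is fixed-point-free. Then $H^2(S,Y)=0$.
\end{lemma}

\begin{proof}
Let $k=\F_4$ and let $V=k^3$. In this proof, bars denote the automorphism $a \mapsto a^2$ of $k$. By Steinberg's tensor product theorem, the irreducible $kS$-modules are $Z=V^* \otimes \bar V^*$, its dual, and four modules of dimensions $1,8,8,64$ on which every semisimple element has eigenvalue $1$. A graph automorphism swaps $Z$ and $Z^*$, so it suffices to show that $H^2(S,Z)=0$.

The stabilizer of a line in $S$ is $P=A{:}L$, where $A=k^2$ and $L=\SL_2(4)$. It has odd index, so $H^2(S,Z)$ embeds in $H^2(P,Z)$. The module $k^A$ of functions on $A$ has a basis of monomials that are multilinear in $x_1,x_2,\bar x_1,\bar x_2$, and $Z$ is the $P$-submodule spanned by the products $\{1,x_1,x_2\}\cdot\{1,\bar x_1,\bar x_2\}$. Put $\pi=x_1x_2$. Then $D=k^A/Z$ has basis
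\[
\pi,\ \bar\pi,\ \pi\bar x_1,\ \pi\bar x_2,\ \bar\pi x_1,\ \bar\pi x_2,\ \pi\bar\pi.
\]
Translation by $a \in A$ acts as $\prod_i(1+a_i\partial_i)(1+\bar a_i\bar\partial_i)$, where $\partial_i,\bar\partial_i$ are the formal partial derivatives. These four operators generate the augmentation ideal of $kA$, and $D^A=\la \pi,\bar\pi \ra$ is a trivial $L$-module.

We claim that $H^1(A,D)^L=0$. A cocycle is determined by the images $d_i,d_i' \in D$ of $\partial_i,\bar\partial_i$, subject to
\[
\partial_id_i=\bar\partial_id_i'=0,\quad \partial_1d_2=\partial_2d_1,\quad \bar\partial_1d_2'=\bar\partial_2d_1',\quad \partial_id_j'=\bar\partial_jd_i.
\]
The solutions are $d_i \in \alpha\bar\pi x_{3-i}+D^A$ and $d_i' \in \beta\pi\bar x_{3-i}+D^A$ with $\alpha,\beta \in k$. The coboundary of $\pi\bar\pi$ has $\alpha=\beta=1$, and the other basis vectors give the coboundaries $a \mapsto a_i\bar\pi$ and $a \mapsto \bar a_i\pi$. Hence $H^1(A,D)$ has a basis given by
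\[
\zeta(a)=(a_1x_2+a_2x_1+a_1a_2)\bar\pi, \qquad a_1\pi,\ a_2\pi,\ \bar a_1\bar\pi,\ \bar a_2\bar\pi.
\]
The last four span a sum of two nontrivial irreducible $L$-modules. The substitution $x_2 \mapsto x_2+\lambda x_1$, $a_2 \mapsto a_2+\lambda a_1$ sends $\zeta$ to $\zeta+\bar\lambda a_1\pi+\lambda\bar a_1\bar\pi$, and it sends $a_2\pi$ to $a_2\pi+\lambda a_1\pi$. So if an invariant class has coefficients $c$ and $b$ on $\zeta$ and $a_2\pi$, then $c\bar\lambda+b\lambda=0$ for all $\lambda \in k$. This forces $c=0$, and the claim follows.

Since $H^1(L,D^A)=0$, we get $H^1(P,D)=0$. Therefore $H^2(P,Z)$ embeds in $H^2(P,k^A) \cong H^2(L,k)$, via restriction to $L$ and evaluation at $0$. The latter space is spanned by the class of $\SL_2(5)$, which is nonzero on subgroups of order $2$. On the other hand, $H^2(A,Z)^L \cong H^1(A,D)^L=0$, so each $\xi \in H^2(S,Z)$ vanishes on $A$. As $S$ has one class of involutions, $\xi$ vanishes on every subgroup of order $2$. Thus $\xi=0$.
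\end{proof}

\section{Normal subgroups}\label{s:red}

The case $r=2$ of the next lemma is due to Lucchini and Otmen \cite[Proposition 16]{LO}, who also study cosets of $r$-elements for odd $r$. We include a short proof for all primes.

\begin{lemma}\label{l:simple}
Let $T$ be a nonabelian finite simple group and let $x \in {\rm Aut}(T)$ be an $r$-element that fixes no conjugacy class of nontrivial $r'$-elements of $T$. Then $r=2$ and $T \cong \LL_2(3^{2^a})$ for some $a \geqs 1$.
\end{lemma}

\begin{proof}
Clearly $x$ is not inner. If $T=\Alt_n$ with $n \ne 6$, then $r=2$ and $x$ fixes the class of $3$-cycles. If $T$ is sporadic or the Tits group, then $r=2$ and $Tx$ contains an element of order divisible by $3$ (see \cite{ATLAS}), so $x$ fixes a class of elements of order $3$.

Now let $T$ be of Lie type in characteristic $p$. If $r=p$, then $x$ fixes two irreducible Brauer characters, namely the trivial and Steinberg characters. By Brauer's permutation lemma it fixes two classes of $r'$-elements. So $r \ne p$, and $x$ fixes no class of elements of order $p$.

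The long root elements form a single ${\rm Aut}(T)$-invariant class, with the exceptions below (see \cite[Chapters 2 and 3]{GLS}; in the Suzuki and Ree groups, take the nontrivial central elements of the Sylow $p$-subgroups). If $T$ is ${\rm Sp}_4(2^f)$, ${\rm F}_4(2^f)$ or ${\rm G}_2(3^f)$, then ${\rm Out}(T)$ is generated by an automorphism that centralizes ${}^2{\rm B}_2(2)$, ${}^2{\rm F}_4(2)$ or ${}^2{\rm G}_2(3)$, and hence an element of order $p$. If $T={\rm PSp}_{2n}(q)$ with $q$ odd and $n \geqs 2$, then the standard diagonal and field automorphisms centralize a Levi subgroup $\SL_n(p)$.

This leaves $T=\LL_2(q)$ with $q$ odd. Here $x$ swaps the two classes of elements of order $p$, so $r=2$. Write $x \in \PGL_2(q)\phi$, where $\phi$ is a field automorphism of $2$-power order with fixed field $\F_{q_0}$. The $T$-class of a semisimple element of odd order in $\LL_2(q_0)$ is fixed by both $\PGL_2(q)$ and $\phi$. So $q_0-1$ and $q_0+1$ are powers of $2$, and $q_0=3$.
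\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Choose a maximal block system $\Sigma$ with $N \leqs K$, and let $\bar x$ be a derangement on $\Sigma$. Let $T_1 \times \cdots \times T_k$ be a nonabelian chief factor of $G$ inside $K$, and let $m$ be the length of the $x$-orbit of $T_1$. If $x^m$ fixes the class of $t \in T_1$, then $x$ fixes the class of $tt^x \cdots t^{x^{m-1}}$. By Lemmas \ref{l:coset} and \ref{l:simple}, we have $r=2$ and $T_1 \cong \LL_2(3^{2^a})$. This proves (ii), and shows that $K$ is solvable if $r$ is odd.

Suppose that $r$ is odd and $G$ is nonsolvable. By Theorem \ref{t:btv}, we may assume that $\bar G=V{:}\bar M$ is affine. Let $X$ be the last term of the derived series of $\bar M$. No nontrivial $r'$-element of $X$ has eigenvalue $1$ on $V$, and $\OO_r(X)=1$, so $X$ is faithful on any irreducible $X$-submodule of $V$. For odd $r$, a nontrivial perfect irreducible group in characteristic $r$ with this eigenvalue property is isomorphic to some $\SL_2(q)$. This is \cite[Theorem 4.1]{FLT} when $r$ divides $|X|$ (see also \cite[Theorem 4.2]{GW} and \cite[Section 5]{BTV}), and otherwise it is Zassenhaus's theorem on perfect Frobenius complements.
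\end{proof}

We also need the following extension of \cite[Theorem 3]{BTV}.

\begin{proposition}\label{p:or}
Suppose that $N=\OO_r(G)$ is transitive. Then \eqref{e:star} holds if and only if every two-point stabilizer is an $r$-group.
\end{proposition}

\begin{proof}
Let $y \in G$ have prime order different from $r$, and let $\Gamma$ be its set of fixed points. Since the degree is a power of $r$, we have $\Gamma \ne \emptyset$. If $|\Gamma|=1$ for all such $y$, then every element that is not an $r$-element has a power with a unique fixed point, so it fixes that point.

Now suppose $|\Gamma| \geqs 2$. By Glauberman's lemma on coprime action, $\C_N(y)$ is transitive on $\Gamma$. So some $c \in \C_N(y)$ has no fixed point in $\Gamma$, and $cy$ is a derangement that is not an $r$-element.
\end{proof}

\section{Almost simple actions on blocks}\label{s:as}

In Sections \ref{ss:red}--\ref{ss:l3} we assume that $G$ is imprimitive with property \eqref{e:star}, that $\Sigma$ is maximal, and that $\bar G$ is almost simple with socle $S$. Thus $(\bar G,\bar M)$ appears in Table \ref{tab:main}. Let $p$ be the characteristic of $S$ as it is written there, with $p=11$ if $S=\MM_{11}$. Note that $r$ does not divide $|\bar M \cap S|$ unless $S=\MM_{11}$. If $r=2$, then $|\Sigma|=p+1$, where $p \geqs 7$ and $p \equiv 3 \pmod 4$.

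We call an element of $\bar G$ \emph{special} if it is not an $r$-element and it fixes exactly one block. We use the same word for its preimages in $G$.

If $S=\LL_3(q)$, then we may identify $\Sigma$ with the points of the projective plane. Let $E=q^2$ be the unipotent radical of $\bar M$, and let $\pi:M \to \PGL_2(q)$ be the action on the lines through the point $B$. Regular unipotent elements are special, and so is any $g \in M$ such that $\pi(g)$ fixes no line.

\subsection{A reduction}\label{ss:red}

\begin{lemma}\label{l:onto}
We have $\bar H=\bar M$. Equivalently, $K$ is transitive on $B$.
\end{lemma}

\begin{proof}
Every element of $\bar G$ that is not an $r$-element has a conjugate in $\bar H$. If $S=\MM_{11}$, then $3 \cdot 5 \cdot 11$ divides $|\bar H|$ and thus $\bar H=\LL_2(11)$.

Let $S=\LL_2(q)$. If $\bar M \cap S=\DD_{2(q \pm 1)}$, then $\bar H \cap S$ contains elements of orders $2$ and $q \pm 1$. If $\bar M \cap S=\PP_1$, then $\bar H \cap S$ contains an element of order $p$ and one of order $(q-1)/(2,q-1)$, and the latter is irreducible on $\OO_p(\PP_1)$. In both cases $\bar H \cap S=\bar M \cap S$. If $\bar G \ne S$, then $|\bar G:S|$ is prime and $\bar G \setminus S$ contains an element that is not an $r$-element, of order $q-1$ in $\PGL_2(q)$ or $2f$ in $\PGaL_2(2^f)$. Hence $\bar H=\bar M$.

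Let $S=\LL_3(q)$. Then $\bar H$ contains a regular unipotent element and an element inducing a Singer cycle of $\GL_2(q)$ on the quotient of $\F_q^3$ by the $1$-space $B$. So $\pi(H)$ has elements of orders $p$ and $q+1$. If $q$ is even it also has an element of order $q-1$, coming from ${\rm diag}(1,\lambda,\lambda^{-1})$ with $\lambda$ primitive. By Dickson's list of subgroups \cite[II.8.27]{Huppert}, $\pi(H)=\PGL_2(q)$. The Singer subgroup contains the scalars, so $\bar HE=\bar M$.

Since $\bar M$ is irreducible on $E$, either $\bar H=\bar M$ or $\bar H$ is a complement to $E$. But a complement has no regular unipotent element. Indeed, if $p=2$ it has no element of order $4$, and if $p$ is odd it is the centralizer in $\bar M$ of an involution inverting $E$, so it is a Levi subgroup.
\end{proof}

Replacing $G$ by its action on the cosets of a maximal subgroup of $M$ containing $H$ changes neither $\bar G$ nor our hypotheses. So from now on \emph{we assume that $M$ is primitive on $B$}. By Lemma \ref{l:onto}, $K$ contains a minimal normal subgroup $U$ of $G$. It acts nontrivially, and hence transitively, on each block.

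\begin{lemma}\label{l:ab}
The group $U$ is abelian.
\end{lemma}

\begin{proof}
Otherwise, Theorem \ref{t:main2} gives $r=2$ and $U=T^k$ with $T=\LL_2(3^{2^a})$. Since $p \equiv 3 \pmod 4$ and $p>3$, the multiplicative order of $3$ modulo $p$ is not a power of $2$. So $p$ does not divide $|{\rm Aut}(T)|$.

Let $g \in M$ be a $p$-element with $\bar g \ne 1$. It is special, so every element of $gU$ fixes a point of $B$. The average number of fixed points in $B$ over this coset is $1$ (compare \cite[Lemma 3.3]{GMS}). Hence $g$ fixes a unique point $\alpha \in B$, and $\C_U(g) \leqs U_\alpha$.

Now $\C_U(g)$ contains a full diagonal subgroup for each $g$-orbit on the $k$ simple factors. So $U_\alpha$ is a subdirect product. By Scott's lemma \cite[p.~328]{Scott}, it is a direct product of full diagonal subgroups with disjoint supports. Each support lies in a $g$-orbit, and $g$ permutes the supports, so their sizes are powers of $p$. As $U_\alpha \ne U$, some support $I_B$ has size at least $p$. If $u \in U$ fixes a point of $B$, then its coordinates in $I_B$ all have the same order.

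Choose such a set $I_C$ for each of the $p+1$ blocks $C$, and colour the $k$ factors at random with two colours. Since $(p+1)2^{1-p}<1$, there is a colouring in which no $I_C$ is monochromatic. An element of $U$ with coordinates of order $3$ on one colour and trivial coordinates on the other is then a derangement of order $3$. This is a contradiction.
\end{proof}

Thus $U$ is an elementary abelian $s$-group for some prime $s$. It induces a regular group $W_C$ on each block $C$, which is a module for the stabilizer of $C$. Set $W=W_B$.

\begin{lemma}\label{l:cover}
Let $g \in G$, and suppose that $\bar g$ is not an $r$-element and fixes exactly $m$ blocks.
\begin{itemize}
\item[{\rm (i)}] We have $|\C_{W_C}(g)| \leqs m$ for some block $C$ fixed by $g$. In particular, every special element of $M$ is fixed-point-free on $W$.
\item[{\rm (ii)}] If $m \geqs 2$ and $g$ fixes a point in each of these blocks, then $|\C_{W_C}(g)|<m$ for one of them.
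\end{itemize}
\end{lemma}

\begin{proof}
If $g$ fixes $C$, then it acts on $C$ as an affine transformation of $W_C$. So the elements $u \in U$ for which $gu$ fixes a point of $C$ form a coset of a subgroup of index $|W_C:[W_C,g]|=|\C_{W_C}(g)|$. This coset is a subgroup if $g$ fixes a point of $C$. By \eqref{e:star}, these $m$ cosets cover $U$, which gives (i). For (ii), note that $m \geqs 2$ subgroups of index at least $m$ cannot cover $U$.
\end{proof}

In every case $\bar M$ has a special $p$-element. It lifts to a $p$-element of $M$, so Lemma \ref{l:cover}(i) shows that $s \ne p$.

\subsection{The groups $\LL_2(q)$ and $\MM_{11}$}

\begin{proposition}\label{p:odd}
If $r$ is odd, then $S \ne \LL_2(q)$.
\end{proposition}

\begin{proof}
Suppose $S=\LL_2(q)$. A Sylow $r$-subgroup of $S$ contains derangements and is normalized by an involution, and $S$ has one class of involutions. By Lemma \ref{l:lift}(ii), there is an involution $t \in M$ with $1 \ne \bar t \in S$.

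\vspace{1mm}
\noindent \emph{Case 1.} $q$ is even and $\bar M \cap S=\PP_1$.
\vspace{1mm}

The involutions in $S$ are special, so $t$ acts as $-1$ on $W$. Thus $[t,y]$ is trivial on $W$ for all $y \in M$. But we can choose $y$ so that $[\bar t,\bar y]$ is an involution in $S$, and this contradicts Lemma \ref{l:cover}(i).

\vspace{1mm}
\noindent \emph{Case 2.} The remaining possibilities.
\vspace{1mm}

If $\bar M \cap S=\PP_1$, then $q \equiv 1 \pmod 4$ and we set $(m,\ell)=(2,p)$. If $\bar M \cap S=\DD_{2(q \pm 1)}$, set $(m,\ell)=(q/2,q \pm 1)$. In both cases $\bar t$ fixes exactly $m$ blocks, $\ell$ is odd and $2 \leqs m \leqs \ell-1$. Moreover, $\bar t$ inverts an element $\bar y \in \bar M$ of order $\ell$ whose nontrivial powers are special.

Put $z=tt^y$, so $\bar z=\bar y^2$. Then $z$ has a unique fixed point in $B$, and $t$ fixes this point because it inverts $z$. Let $c=|\C_W(t)|$ and $t_i=t^{z^i}$ for $0 \leqs i<\ell$. For $i \ne j$, the element $t_it_j=z^{2(j-i)}$ is fixed-point-free on $W$. Therefore the subgroups $\C_W(t_i)$ meet pairwise trivially. So do the subgroups $[W,t_i]$, since $t_i$ inverts $[W,t_i]$. It follows that $|W| \leqs c^2$ and
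\[
\ell(c-1) \leqs |W|-1 \leqs c^2-1,
\]
whence $c \geqs \ell-1 \geqs m$. The same argument applies to each block fixed by $t$, contrary to Lemma \ref{l:cover}(ii).
\end{proof}

\begin{proposition}\label{p:two}
We have $r \ne 2$.
\end{proposition}

\begin{proof}
Suppose $r=2$. We first show that $K_1$ is a $2$-group. If not, let $Y$ be a chief factor of odd order as in Lemma \ref{l:lift}(i). If $S=\LL_2(p)$, then the involutions in a four-subgroup of $S$ are fixed-point-free on $Y$, which is impossible. If $S=\MM_{11}$, take a quaternion subgroup $Q$ of order $8$ with centre $\la z \ra$. Its elements of order $4$ are derangements, so the action of $Q/\la z \ra$ shows that $\C_Y(z)=0$. Then $z$ acts as $-1$ on $Y$, contradicting the simplicity of $S$.

Let $\ell=5$ if $S=\MM_{11}$, and $\ell=3$ otherwise. Choose $t \in G_1$ of order $\ell$. It fixes exactly two blocks. If $C$ is one of them, then $\bar t$ lies in a Frobenius subgroup $p{:}\ell$ of the stabilizer of $C$. Since $K_1$ is a $2$-group, Hall's theorem lifts this to an isomorphic subgroup containing $t$. Its elements of order $p$ are special, so $\C_{W_C}(t) \ne 0$ by Lemma \ref{l:frob}.

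Now Lemma \ref{l:cover}(i) gives $s=2$. So the blocks have $2$-power size and $t$ fixes a point in both fixed blocks. This contradicts Lemma \ref{l:cover}(ii).
\end{proof}

\subsection{The groups $\LL_3(q)$}\label{ss:l3}

\begin{proposition}\label{p:l3}
If $S=\LL_3(q)$, then $q \in \{2,3,5\}$.
\end{proposition}

\begin{proof}
Assume that $q \geqs 4$, and note that $q \ne 9$ by Table \ref{tab:main}. If $q$ is odd, then $\GL_2(q)$ has an irreducible $2$-element, so $M$ has a special $2$-element. As $s \ne p$, it follows that $s$ is odd for all $q$. Since $\LL_2(q)$ contains derangements on the projective line, Lemma \ref{l:cover}(i) also gives the following:
\begin{equation}\label{e:ker}
\mbox{\emph{If every element of $J_0 \leqs M$ has eigenvalue $1$ on $W$, then $\LL_2(q) \not\leqs \pi(J_0)$.}}
\end{equation}

The map $v \mapsto v^q$ on $\F_{q^3}$ defines an element $\bar t \in S$ of order $3$ that normalizes a Sylow $r$-subgroup. With respect to a normal basis it is a permutation matrix. So it fixes one or three points, and it acts nontrivially on the lines through each of them. By Lemma \ref{l:lift}(ii), we can lift it to $t \in G_1$ of order $3$. After conjugating in $G_1$, Lemma \ref{l:cover}(i) lets us assume that $t \in M$ and $|\C_W(t)| \leqs 3$.

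If $\C_W(t) \ne 0$, then $s=3$ and $t$ has a single Jordan block, so $\dim W \leqs 3$. But $\pi(\C_M(W))=1$ by \eqref{e:ker}, so $\LL_2(q)$ is a section of $\GL_3(3)$. This is false. Hence $t^2+t+1=0$ on $W$.

For $q \ne 9$, the group $\LL_2(q)$ is generated by an involution and an element of order $3$ \cite{Macbeath}, and so by two conjugate elements of order $3$. All elements of order $3$ are conjugate in $\PGL_2(q)$. We may therefore choose $y \in G_1 \cap M$ so that $J=\la t,t^y \ra$ satisfies $\pi(J)=\LL_2(q)$. If $q=4$, we choose $y$ so that $\bar J$ is a Levi subgroup $\Alt_5$.

Let $a,b$ be the images of $t,t^y$ on a composition factor of the $J$-module $W \otimes \overline{\F}_s$. The relations $a^2+a+1=b^2+b+1=0$ imply that $ab+ba+a+b$ commutes with $a$ and $b$, so it is a scalar. Thus $1,a,b,ab$ span the enveloping algebra, and the factor has dimension at most $2$. By \eqref{e:ker}, the group $J^*=\la a,b \ra$ has $\LL_2(q)$ as a quotient. By Dickson's theorem, a nonabelian composition factor of a finite subgroup of $\GL_2(\overline{\F}_s)$ is $\Alt_5$ or $\LL_2(s^i)$. Since $s \ne p$, we conclude that $q \in \{4,5\}$.

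Finally, suppose $q=4$, so $r=7$. If $|K_1|$ is even, then $G_1$ has a chief factor $Y=K_1/N$ of $2$-power order. It has no complement, because $K_1 \leqs \Phi(G_1)$. So $H^2(S,Y) \ne 0$, contrary to Lemmas \ref{l:lift}(i) and \ref{l:coh}. Hence $|K_1|$ is odd, and $J^*$ is an extension of a group of odd order by $\Alt_5$. But then $J^*$ contains a four-group, and every four-group in $\GL_2(\overline{\F}_s)$ contains $-1$. This gives a central involution in $\Alt_5$, our final contradiction.
\end{proof}

\subsection{The three exceptions}

\begin{proposition}\label{p:exc}
For $q \in \{2,3,5\}$ and $r=q^2+q+1$, there is an imprimitive group with property \eqref{e:star} that induces $\LL_3(q)$ on a system of $r$ blocks.
\end{proposition}

\begin{proof}
Suppose that a finite group $X$ acts on the points of the plane as $\LL_3(q)$, with point stabilizer $X_0$. Let $W \ne 0$ be a finite $X_0$-module in characteristic $r$ such that
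\begin{equation}\label{e:fpf}
\begin{array}{c}
\mbox{\emph{every element of $X$ that is not an $r$-element has}} \\
\mbox{\emph{a conjugate in $X_0$ that is fixed-point-free on $W$.}}
\end{array}
\end{equation}
The induced module $U$ is a direct sum of $r$ copies of $W$. The group $U{:}X$ acts transitively on their disjoint union, with $U$ acting by translations. An element that is not an $r$-element acts on some copy as an affine map without eigenvalue $1$, so it has a fixed point. It thus suffices to find $X$ and $W$.

\vspace{1mm}
\noindent \emph{Case 1.} $q \in \{3,5\}$.
\vspace{1mm}

Take $X=\SL_3(q)$. The group $\SL_2(q)$ embeds in ${\rm SU}(2)$ and has order prime to $r$. So it has a finite module in characteristic $r$ on which all its nontrivial elements are fixed-point-free. Induce this module to $\GL_2(q)$ and inflate it to $X_0$, to obtain $W$.

We must show that if $g \in X$ is not an $r$-element, then $g$ fixes a $1$-space such that the induced map $h$ on the quotient has a nontrivial power in $\SL_2(q)$. Now $g$ is reducible. If it is not diagonalizable, we can arrange that $h$ is irreducible or a single Jordan block, and then $h^{q-1}$ will do. Otherwise $g$ has order $2$ or $4$, and some power is ${\rm diag}(1,-1,-1)$ in an eigenbasis for $g$. Here we take the first basis vector.

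\vspace{1mm}
\noindent \emph{Case 2.} $q=2$.
\vspace{1mm}

Let $\rho$ be the monomial representation of $\LL_3(2)$ induced from the sign character of $\PP_1 \cong \SSS_4$. Consider the group of $7 \times 7$ monomial matrices over $\F_{49}$ whose entrywise square lies in the image of $\rho$. The product of the nonzero entries is a homomorphism from this group onto $\{\pm 1\}$, since $\LL_3(2)$ is perfect and $-I$ maps to $-1$. Let $X$ be its kernel. Then $X/Y \cong \LL_3(2)$, where $Y=2^6$ consists of the even sign changes. Elements of order $7$ are fixed-point-free on $Y$, so their $Y$-cosets consist of $7$-elements.

The first diagonal entry defines a character $\chi$ of $X_0$ whose square is the sign character of $X_0/Y=\SSS_4$. Let $W=\chi \otimes \tau$, where $\tau$ is the $2$-dimensional irreducible representation of $\SSS_4$. An element of $X_0$ mapping to an odd permutation has eigenvalues of order $4$ on $W$. One mapping to a $3$-cycle has eigenvalues of order $3$ or $6$. Up to conjugacy, this covers all elements whose image in $\LL_3(2)$ has order $2$, $3$ or $4$. Finally, each nontrivial element of $Y$ has a conjugate acting as $-1$ on $W$. So \eqref{e:fpf} holds.
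\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
Necessity follows from Theorem \ref{t:btv} and Propositions \ref{p:odd}, \ref{p:two} and \ref{p:l3}. The groups in (ii) occur by Proposition \ref{p:exc}. If $X=V{:}X_0$ is as in (i), then the affine group $(V \oplus V){:}X_0$ satisfies \eqref{e:star} by Proposition \ref{p:or}, and it induces $X$ on the cosets of $V \oplus 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quasi}]
Let $\Sigma$ be a maximal block system. Either hypothesis gives $K=1$, using Theorem \ref{t:main2} in the second case. If $\bar G$ is almost simple, then $G$ is primitive by Lemma \ref{l:onto}. If $\bar G$ is affine, then we are in the quasiprimitive case. So $G$ has a regular abelian normal subgroup of order $|\Sigma|$, and the blocks are singletons.
\end{proof}

\section{Derangements of prime order}\label{s:prime}

In this section we prove Theorem \ref{t:main3}. Suppose that every derangement in $G$ has order $r$. This property passes to the action on any block system $\Sigma$. If $\bar x$ is a derangement on $\Sigma$, then $(kx)^r=1$ for all $k \in K$. By the theorem of Hughes, Thompson and Kegel \cite{Kegel}, this implies that $K$ is nilpotent.

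\begin{lemma}\label{l:primeas}
If every derangement has order $r$, and $\bar G$ is almost simple for a maximal block system $\Sigma$, then $G$ is primitive.
\end{lemma}

\begin{proof}
Suppose not, and adopt the set-up of Section \ref{ss:red}. By Theorem \ref{t:main1}, $\bar G=\LL_3(q)$ and $|\Sigma|=r$. A nontrivial nilpotent normal subgroup of a primitive group is abelian and regular, so $K$ induces $W_C$ on each block $C$. Hence $\bar G$ acts on $U \leqs \bigoplus_C W_C$, and $\bar M$ acts on $W$.

An element $g$ of order $q+1$ in a Levi subgroup $\SL_2(q)$ is special, and $E\la g \ra$ is a Frobenius group. By Lemmas \ref{l:frob} and \ref{l:cover}(i), $E$ is trivial on $W$. Each coset of $E$ in $\bar M$ that is a nontrivial unipotent element of $\bar M/E$ contains a regular unipotent element. So every unipotent element of $\bar M \setminus E$ is fixed-point-free on $W$.

Let $C \ne B$ be a block. A nontrivial element of $E$ fixing $C$ is a transvection with centre $B$, so it is not in the unipotent radical of the stabilizer of $C$. It is therefore fixed-point-free on $W_C$. Thus $\C_U(E)$ is trivial on every block other than $B$. As $s \ne p$, the group $\C_U(E)$ maps onto $\C_W(E)=W$, so it contains an element $u \ne 1$.

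Take $x \in G$ inducing an $r$-cycle on $\Sigma$. Then $xu$ is a derangement and $(xu)^r=u^{x^{r-1}} \cdots u^xu \ne 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main3}]
Suppose every derangement has order $r$. If $\OO_r(G)$ is transitive, then (i) holds by Proposition \ref{p:or}. Otherwise, choose a maximal block system with $\OO_r(G) \leqs K$. If $\bar G$ is almost simple, then (iii) holds by Lemma \ref{l:primeas}. So let $\bar G$ be affine, with socle $V$.

Write $K=R \times A$, where $R=\OO_r(G)$ and $|A|$ is prime to $r$. The preimage of $V$ is not an $r$-group, so $A \ne 1$. A Sylow $r$-subgroup of this preimage induces an action of $V$ on $A$, in which all nontrivial elements are fixed-point-free by Lemma \ref{l:coset}. Hence $|V|=r$ and $\bar G \leqs {\rm AGL}_1(r)$. Every nontrivial element of the cyclic group $\bar M$ is an $r'$-element fixing only the block $B$. It follows that each element of $M \setminus K$ fixes a point of $B$, and in particular $M=HK$.

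Let $1 \ne a \in A$. For each $k \in R$, the element $ka$ has a fixed point, so $k$ has one too. Thus the $G$-conjugates of $R_0=(H \cap R)\Phi(R)$ cover $R$. Now $R_0$ is normalized by $HK=M$, so it has at most $r$ conjugates. An $r$-group is not a union of $r$ proper subgroups, so $R_0=R$. Therefore $R \leqs H$ and $R=1$.

Let $\la x \ra$ be a Sylow $r$-subgroup of $G$. Then $\C_A(x)=1$, and by the Frattini argument $\N_G(\la x \ra)=\la x \ra \rtimes D$ is a complement to $A$, where we may take $M=AD$. The elements of $A$ have fixed points, which is the covering condition in (ii). For $g \in M \setminus A$, the elements of $Ag$ have on average one fixed point in $B$, and each has at least one. So each has exactly one, which is the last condition in (ii).

Conversely, (i) is sufficient by Proposition \ref{p:or} and Sylow's theorem, and (iii) is sufficient by \cite[Theorem 2]{BTV}. Assume (ii), and let $B$ be the $A$-orbit of the point fixed by $H$. Each element of $AD \setminus A$ fixes at most one point of $B$, and so exactly one by averaging. The elements of $A$ also have fixed points. Every other element is either conjugate into $AD$, or lies in $A\la x \ra \setminus A$ and so has order $r$.
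\end{proof}

\section{Examples for the prime $2$}\label{s:ex}

Here we justify Remark \ref{r:sharp}. Let $\la y \ra \ne 1$ be a cyclic $2$-group acting on a finite group $L$. We say that $(L,y)$ is \emph{admissible} if the coset $Ly$ of $L \rtimes \la y \ra$ consists of $2$-elements. In this case the same is true of $Ly^j$ for odd $j$, since taking $j$th powers maps $Ly$ bijectively onto $Ly^j$.

\begin{lemma}\label{l:adm}
The following hold:
\begin{itemize}
\item[{\rm (i)}] For each $a \geqs 1$ there is an admissible pair with $L=\LL_2(3^{2^a})$, where $y \in \PGaL_2(3^{2^a})$.
\item[{\rm (ii)}] Every finite solvable group embeds in a solvable group $L$ that belongs to an admissible pair.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $n=2^a$, let $\phi$ be the Frobenius automorphism of order $n$, and let $g \in \GL_2(3^n)$ have nonsquare determinant. The matrix $h=(g\phi)^n$ is conjugate to $h^\phi$, and $\det h=-1$. So its characteristic polynomial is $X^2-1$ or $X^2 \pm X-1$, and $h^8=1$. We may take $y$ to be the image of any such $g\phi$.

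For (ii), recall that every finite solvable group embeds in an iterated wreath product of groups of prime order. So, given an admissible pair $(L,y)$ and a prime $p$, it suffices to find an admissible pair $(V \rtimes L,y')$ in which $V$ is a nonzero free $\F_pL$-module. If $p=2$, take the regular module for $L \rtimes \la y \ra$.

If $p$ is odd, choose $n$ with $g^{2^n}=1$ for all $g \in Ly$. Let $y'$ have order $2^{n+1}$ and act on $L$ as $y$ does. Then $z=(y')^{2^n}$ is central in $L \rtimes \la y' \ra$, and $g^{2^n}=z$ for all $g \in Ly'$. Take $V$ to be the $(-1)$-eigenspace of $z$ on the regular module over $\F_p$.
\end{proof}

Given a power $m$ of $2$, set $x=(y,1,\ldots,1)\sigma$ in the wreath product of $L\la y \ra$ by a cyclic group $\la \sigma \ra$ of order $m$. Then $x$ normalizes $L^m$ and $x^m=(y,\ldots,y)$.

For a first example, take $L=\Alt_6$ and $y \in \MM_{10} \setminus \Alt_6$. This coset consists of $2$-elements, and in the transitive action of $\MM_{10}$ on $12$ points the elements of order $3$ and $5$ have fixed points. The group $L^m\la x \ra$ is transitive on $12m$ points. Each element outside $L^m$ is a $2$-element, since squaring it repeatedly gives an element of $(\MM_{10} \setminus \Alt_6)^m$. An element of $L^m$ that is not a $2$-element has a coordinate of order $3$ or $5$, so it fixes a point. Hence \eqref{e:star} holds, and the intransitive normal subgroup $L^m$ has $m$ nonabelian composition factors.

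The next construction starts from the action on the lines of an affine plane of Mersenne prime order, which was used in \cite{FKS} to give groups with no derangement of prime order.

\begin{proposition}\label{p:mers}
Let $(L,y)$ be admissible, and suppose that $L \rtimes \la y \ra$ has a $d$-dimensional representation over $\F_2$ that is faithful on $L$. Let $s=2^e-1$ be a Mersenne prime with $e>d$. Then $L$ embeds in an intransitive normal subgroup of a transitive group whose derangements are $2$-elements, and whose nonabelian composition factors are among those of $L$.
\end{proposition}

\begin{proof}
Take $m=2^e$, and let $x$ act on the additive group $F=\F_{s^2}$ as a scalar of order $2m$. Then $\la x \ra$ is transitive on the $m$ subgroups of order $s$, and $x^m$ inverts $F$. Set
\[
X=(F \times L^m) \rtimes \la x \ra, \qquad X_0=F \times L^m\la x^{2m} \ra.
\]
Squaring an element of $X \setminus X_0$ repeatedly gives an element of $(F \times L^m)x^{mj}$ with $j$ odd, and this coset consists of $2$-elements. So $X \setminus X_0$ consists of $2$-elements.

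Let $X_0$ act on $Y=(\F_{2^e})^d$ as follows. The group $F$ acts by scalars, through a surjection $F \to \F_{2^e}^\times$ with kernel $F_0$. The group $L^m\la x^{2m} \ra$ acts through its first coordinate and the given representation in $\GL_d(2)$. Let $U$ be the module induced to $X$, and let $U_0$ consist of the vectors whose component in $Y$ has all $d$ coordinates of trace zero. Define
\[
G=U \rtimes X, \qquad H=U_0 \rtimes (F_0 \times L^m\la x^{2m} \ra).
\]

Let $u \in U$ and $g \in X_0$. After conjugating $ug$ by a power of $x$, we may assume that the $F$-component of $g$ lies in $F_0$. Conjugation by $F$ now fixes $g$ and multiplies the component $(u_1,\ldots,u_d) \in Y$ of $u$ by an arbitrary nonzero scalar $c$. As $d<e$, some $c \ne 0$ satisfies ${\rm Tr}(cu_i)=0$ for all $i$. So $ug$ has a conjugate in $H$. The elements outside $UX_0$ are $2$-elements, and thus every derangement of $G$ on the cosets of $H$ is a $2$-element.

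Finally, the first factor of $L^m$ is faithful on $U/U_0 \cong \F_2^d$, so it meets the core of $H$ trivially. It lies in the intransitive normal subgroup $UX_0$.
\end{proof}

For $L=\LL_2(q)$ as in Lemma \ref{l:adm}(i), the permutation module gives $d=q+1$. The number $2^{43112609}-1$ is a known Mersenne prime, and $3^{16}+1=43046722$. So $\LL_2(3^{2^a})$ occurs in Theorem \ref{t:main2}(ii) for every $a \leqs 4$. If there are infinitely many Mersenne primes, then Proposition \ref{p:mers} applies to all the pairs in Lemma \ref{l:adm}, which gives the remaining claims in Remark \ref{r:sharp}.

\end{document}
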